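\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[a4paper, centering]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\K{\mathcal{K}}
\def\Sa{\mathcal{S}}
\def\Me{\mathcal{M}(\Omega)}
\def\Lipz{\mathrm{Lip}_0(\Omega)}
\def\ps#1#2{\langle #1,\,#2\rangle}
\DeclareMathOperator{\spt}{supp}
\DeclareMathOperator{\dive}{div}

\begin{document}
\title[Sandpiles on steep supports]
{Existence and sharp uniqueness results for sandpiles growing on steep supports}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sandpiles, quasi-variational inequalities, gradient constraints,
Monge--Kantorovich system, distance function}

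\begin{abstract}
We study evolution problems of Monge--Kantorovich type in which the bound on the
gradient depends on the solution. We prove that Prigozhin's quasi-variational
inequality for a growing sandpile, without any regularization, has a solution on
every $C^1$ support, however steep. On polyhedral supports it may have none; after
correcting it along the edges, we obtain existence on all piecewise $C^1$
supports. Uniqueness fails for a $C^\infty$ support and a bounded source.
When the bound depends continuously on the solution, we show that Osgood's
condition is the exact threshold for uniqueness.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the quasi-variational inequality
\begin{equation}\label{f:Q}
u(t)\in\K(u(t)),\qquad
\ps{u'(t)-f(t)}{\eta-u(t)}\geq 0\quad\forall\eta\in\K(u(t)),
\qquad u(0)=u_0,
\end{equation}
where
\[
\K(v):=\{\eta\in\Lipz;\ \rho(D\eta(x))\leq G(x,v(x))\ \text{a.e.\ in }\Omega\}.
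\]
Here $\Omega\subset\R^n$ is an arbitrary bounded open set, $f$ is a source, and
$\rho$ is the gauge of a compact convex set $K$ with $0$ in its interior.
Two assumptions on $G$ will be used:
\begin{itemize}
\item[(H1)] $G\colon\Omega\times\R\to[\kappa,\Gamma]$ is a Borel function, with
$0<\kappa\leq\Gamma<\infty$;
\item[(H2)] $|G(x,s)-G(x,s')|\leq\omega(|s-s'|)$, where the modulus $\omega$
satisfies Osgood's condition $\int_0^1 dr/\omega(r)=+\infty$.
\end{itemize}

If $G\equiv1$ and $f\geq0$ does not depend on time, the equilibria of
\eqref{f:Q} solve the Monge--Kantorovich system
\begin{equation}\label{f:MK}
-\dive(a\,D\rho(Du))=f,\qquad a\geq0,\qquad \rho(Du)\leq1,\qquad
a\,(1-\rho(Du))=0,
\end{equation}
which describes sand poured on a flat table \cite{CaCa}. For smooth $\Omega$ and
$K$, Crasta and Malusa \cite{CM} proved that every equilibrium equals the
Minkowski distance $d$ on $\spt f$. They also proved that $d$ is the only
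equilibrium exactly when $\spt f$ contains the singular set of $d$. Their
analysis relies on the constraint being known in advance.

This is no longer so if the table is replaced by a rigid support of height
$\psi$ which is steeper than the angle of repose in some places. The slope is
then bounded only where there is sand, and elsewhere the grains slide down the
bare support. Prigozhin \cite{Pr1,Pr2} modelled this by \eqref{f:Q} with
$u_0=\psi$, $f\geq0$, the Euclidean norm, and $G$ equal to
\begin{equation}\label{f:M}
M(x,s):=\begin{cases}1,& \text{if } s>\psi(x),\\
\max\{1,\rho(D\psi(x))\},& \text{if } s\leq\psi(x).\end{cases}
\end{equation}
When $\rho(D\psi)\leq1$ the problem is a variational inequality and is well
understood \cite{Pr2,AEW,CCS}. For steep supports, Barrett and Prigozhin
\cite{BP2} describe existence as a long-standing open problem, and prove it after
replacing $M$ by a function which is Lipschitz in $s$. We know of no general
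existence theorem for \eqref{f:M} itself.

Continuous functions $G$ also arise in the critical state models of
superconductivity. For them, existence was obtained in \cite{RS1,BP1,RS2}. The
uniqueness theorems for quasi-variational gradient constraints that we know of
use contraction arguments, and need small data or a special structure
\cite{KR,HR,MRS}.

We answer both the existence and the uniqueness question.
\begin{itemize}
\item Prigozhin's problem has a solution for every $\psi\in C^1$, in every
dimension, for every $K$ and every non-negative measure source
(Theorem~\ref{t:exi}).
\item It can have no solution when $\psi$ is piecewise affine
(Proposition~\ref{p:non}), because \eqref{f:M} does not see the slope along the
bottom of a valley. Once this slope is taken into account, existence holds for
all piecewise $C^1$ supports (Theorem~\ref{t:exi} again).
\item Uniqueness fails, even for $\psi\in C_c^\infty$ and bounded $f$
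(Theorem~\ref{t:two}). Nevertheless, solutions can be selected so that they
depend monotonically and $L^1$-contractively on the data.
\item Under (H1)--(H2), problem \eqref{f:Q} is well posed with no smallness
assumption, and Osgood's condition cannot be weakened (Theorem~\ref{t:uni}).
This covers Lipschitz regularizations of \eqref{f:M} such as that of \cite{BP2}.
\end{itemize}
Throughout, the time derivative of a solution is a measure. We do not
characterize the steep supports for which uniqueness holds.

The difficulty with \eqref{f:M} is that an arbitrarily thin layer of sand changes
the constraint by a finite amount. The key observation is that such layers cannot
lie on steep ground. If $v\in\K(v)$ and $b$ is a unit vector with
$\ps{D\psi}{b}\geq\Lambda>1$, then, in the Euclidean case,
\[
\ps{D(v-\psi)}{-b}\geq\Lambda-1\qquad\text{a.e.\ in }\{v>\psi\}.
\]
Thus a layer thickens downhill at a definite rate. This makes the constraint
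stable among admissible configurations, although $M$ is discontinuous.

Several tools are borrowed. The test functions of Lemma~\ref{l:kato} are those of
Yamada and Watanabe \cite{YW}; see \cite{CC} for elliptic equations. Rescaling
test functions is a standard device for gradient constraints \cite{KR,RS1}. The
implicit scheme is that of Crandall and Liggett \cite{CL}. The second step of
Lemma~\ref{l:dens} is a standard argument on upper gradients \cite{HKST}, and the
chain rule in Lemma~\ref{l:pile} is familiar in nonsmooth analysis \cite{BoPa}.
Our approximation of \eqref{f:M} imitates the dependence of the angle of repose
on the thickness of the layer, observed in \cite{Po}.

Section~\ref{s:prel} fixes the notation and the notion of solution.
Sections~\ref{s:exis} and~\ref{s:uni} treat existence and uniqueness
respectively. In Section~\ref{s:ext} we add diffusion and convection, construct
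the flux of sand, and describe the behaviour for large times.

\section{Notation and preliminaries}\label{s:prel}

\subsection{Basic notation}
We write $\Lipz$ for the Lipschitz functions on $\R^n$ which vanish outside
$\Omega$, and $\Me$ for the finite signed measures on $\Omega$. The latter is the
dual of $C_0(\Omega)$, and its norm is denoted by $\|\cdot\|$. Integrable
functions are identified with measures. Brackets denote both the scalar product
and the duality, and $r^\pm:=\max\{\pm r,0\}$.

A \emph{source} is a weakly$^*$ measurable map $f\colon(0,T)\to\Me$ with
$\int_0^T\|f(t)\|\,dt<\infty$. A \emph{modulus} is a continuous, concave,
non-decreasing function on $[0,\infty)$ which vanishes only at $0$.

\subsection{Convex geometry}
Let $K^0$ be the polar set of $K$, and $\rho^0$ its gauge. Then
\[
\rho(\xi)=\max_{b\in K^0}\ps{\xi}{b},\qquad \ps{\xi}{p}\leq\rho(\xi)\rho^0(p).
\]
A Borel function $g$ is an \emph{upper gradient} of a Lipschitz function $\eta$
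in an open set $U$ if
\[
(\eta\circ\gamma)'\leq g(\gamma)\,\rho^0(\gamma')\quad\text{a.e.}
\]
for every Lipschitz curve $\gamma$ in $U$. For continuous $g$ this is equivalent
to $\rho(D\eta)\leq g$ a.e.\ in $U$. The Minkowski distance is
$d(x):=\min_{y\in\partial\Omega}\rho^0(x-y)$, $x\in\Omega$. It is the largest
function in $\Lipz$ with $\rho(Dd)\leq1$.

\subsection{Solutions}
Assume (H1). The set $X:=\{\eta\in\Lipz;\ \rho(D\eta)\leq\Gamma\}$ and its subsets
$\K(v)$ are convex and compact in $C_0(\Omega)$. The uniform Lipschitz bound gives
\begin{equation}\label{f:int}
\|w\|_\infty\leq C\|w\|_1^{1/(n+1)}\qquad\forall w\in X-X.
\end{equation}
We call $v$ \emph{admissible} if $v\in\K(v)$. Under (H2), for $\theta\in(0,1)$,
\begin{equation}\label{f:resc}
\omega(\|v-z\|_\infty)\leq(1-\theta)\kappa
\quad\Longrightarrow\quad \theta\K(v)\subseteq\K(z).
\end{equation}

Let $u\colon[0,T]\to X$ be absolutely continuous in $L^1(\Omega)$, that is,
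$\|u(t)-u(s)\|_1\leq\int_s^t k$ for some $k\in L^1(0,T)$. By \eqref{f:int}, $u$ is
continuous in $C_0(\Omega)$. Since $C_0(\Omega)$ is separable, for a.e.\ $t$ the
difference quotients of $u$ are bounded in $\Me$ and converge weakly$^*$ to a
measure $u'(t)$, with $\|u'(t)\|\leq k(t)$.

If $w$ is the difference of two such curves, $B\in C^1(\R)$ and $B'(0)=0$, then
$t\mapsto\int_\Omega B(w(t))$ is absolutely continuous and
\begin{equation}\label{f:chain}
\frac{d}{dt}\int_\Omega B(w(t))\,dx=\ps{w'(t)}{B'(w(t))}\qquad\text{for a.e.\ }t.
\end{equation}
Indeed, the remainder in the first order expansion is
$o(1)\|w(t+h)-w(t)\|_1$.

\begin{Definition}
A \emph{solution} of \eqref{f:Q} is a curve $u\colon[0,T]\to X$, absolutely
continuous in $L^1(\Omega)$, such that $u(0)=u_0$, every $u(t)$ is admissible,
and for a.e.\ $t$ the inequality in \eqref{f:Q} holds for all $\eta\in\K(u(t))$.
\end{Definition}

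\subsection{Steep supports}
When dealing with a support $\psi\in\Lipz$ we take $\kappa=1$ and
$\Gamma=\max\{1,\|\rho(D\psi)\|_\infty\}$. A \emph{pile} is a function $v\in\Lipz$
such that
\[
v\geq\psi,\qquad \rho(Dv)\leq1\ \text{ a.e.\ in the open set }O_v:=\{v>\psi\}.
\]
Since $Dv=D\psi$ a.e.\ outside $O_v$, the piles are the functions $v\geq\psi$
which are admissible for $G=M$. If $u_0$ is a pile and $f\geq0$, any solution of
\eqref{f:Q}, \eqref{f:M} consists of piles. To see this, take
$\eta=\max\{u,\psi\}$: by \eqref{f:chain}, $\|(\psi-u)^+\|_2$ does not increase.

Our assumption on the support is the following.
\begin{itemize}
\item[(H3)] $\psi\in\Lipz$ is piecewise $C^1$: near each point of $\Omega$ there
are finitely many $C^1$ functions $\psi_i$ such that
$\psi(x)\in\{\psi_i(x)\}_i$ for every $x$.
\end{itemize}
For $x\in\Omega$, let $\mu(x)$ be the supremum of $1$ and of all numbers $\Lambda$
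with this property: there is $b\in K^0$ such that $\ps{D\psi}{b}\geq\Lambda$ a.e.\
in a neighbourhood of $x$. Then $\mu$ is lower semicontinuous and
$1\leq\mu\leq\Gamma$. In any open set where $\psi$ is $C^1$ we have
$\mu=\max\{1,\rho(D\psi)\}$. On the bottom of a valley, $\mu$ records the slope
along the valley. For a pile $v$ we set
\[
\Sa(v):=\{\eta\in\Lipz;\ \mu\text{ is an upper gradient of $\eta$ in }\Omega,\
\rho(D\eta)\leq1\text{ a.e.\ in }O_v\}.
\]

\begin{Definition}
The \emph{sandpile problem} is \eqref{f:Q} with $\Sa$ in place of $\K$, every
$u(t)$ being required to be a pile.
\end{Definition}

If $\psi\in C^1(\Omega)$, then $\mu$ is continuous and $\Sa(v)=\K(v)$. In this
case the sandpile problem is exactly Prigozhin's problem \eqref{f:Q},
\eqref{f:M}.

\begin{Lemma}\label{l:pile}
Assume {\rm(H3)}. If $v\leq z$ are piles, then $z\in\Sa(v)$.
\end{Lemma}

\begin{proof}
We first show, arguing locally, that $\mu$ is an upper gradient of $\psi$. Let
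$C(x)$ be the convex hull of the vectors $D\psi_i(x)$ with $\psi_i(x)=\psi(x)$,
and let $\xi(x)$ minimize $\rho$ on $C(x)$. By the minimax theorem, some
$b\in K^0$ satisfies $\ps{\cdot}{b}\geq\rho(\xi(x))$ on $C(x)$. Only these indices
$i$ occur near $x$, and $D\psi=D\psi_i$ a.e.\ in $\{\psi=\psi_i\}$. Hence
$\mu(x)\geq\rho(\xi(x))$.

Two Lipschitz functions of one variable have the same derivative a.e.\ on the set
where they agree. Therefore, along any Lipschitz curve $\gamma$,
\[
(\psi\circ\gamma)'=\ps{\xi(\gamma)}{\gamma'}\leq\mu(\gamma)\rho^0(\gamma')
\quad\text{a.e.}
\]
For the same reason $(z\circ\gamma)'=(\psi\circ\gamma)'$ a.e.\ on
$\{\gamma\notin O_z\}$. In $O_z\supseteq O_v$, the constant $1$ is an upper
gradient of $z$. The conclusion follows.
\end{proof}

\section{Existence}\label{s:exis}

The main result of this section is the following.

\begin{Theorem}\label{t:exi}
Assume {\rm(H3)}. For every pile $u_0$ and every source $f\geq0$ the sandpile
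problem has a solution, which satisfies
\begin{equation}\label{f:ac}
\|u(t)-u(s)\|_1\leq\int_s^t\|f(r)\|\,dr,\qquad 0\leq s\leq t\leq T.
\end{equation}
In particular, Prigozhin's problem has a solution whenever
$\psi\in C^1(\Omega)\cap\Lipz$.

Moreover, one solution can be selected for each pair $(u_0,f)$ in such a way that
any two selected solutions satisfy
\begin{equation}\label{f:contr}
\|(u_2(t)-u_1(t))^+\|_1\leq\|(u_2(0)-u_1(0))^+\|_1
+\int_0^t\|(f_2(r)-f_1(r))^+\|\,dr.
\end{equation}
\end{Theorem}

We begin with constraints satisfying (H1)--(H2). By Osgood's condition there are
non-decreasing functions $\beta_j\in C^1(\R)$ such that
\begin{equation}\label{f:beta}
\beta_j=0\text{ on }(-\infty,0],\qquad \beta_j=1\text{ on }[1/j,\infty),\qquad
\omega(|r|)\,\beta_j'(r)\leq 1/j.
\end{equation}

\begin{Lemma}\label{l:kato}
Assume {\rm(H1)--(H2)}. For $i=1,2$, let $v_i$ be admissible and let $\ell_i$ be
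a linear functional on $\Lipz$ with $\ps{\ell_i}{\eta-v_i}\leq0$ for all
$\eta\in\K(v_i)$. Then
\begin{equation}\label{f:kato}
\ps{\ell_1-\ell_2}{\beta_j(v_2-v_1)}\leq
\frac{\ps{\ell_1}{v_1}+\ps{\ell_2}{v_2}}{j\kappa}\,.
\end{equation}
\end{Lemma}

\begin{proof}
Let $w=v_2-v_1$, choose $s>0$ with $s\beta_j'\leq1$, and set
$\zeta=v_1+s\beta_j(w)$. Then $D\zeta$ is a convex combination of $Dv_1$ and
$Dv_2$, the second weight being $s\beta_j'(w)$. Hence
\[
\rho(D\zeta)\leq G(x,v_1)+s\beta_j'(w)\,\omega(|w|)
\leq\Big(1+\frac{s}{j\kappa}\Big)G(x,v_1).
\]
Taking $\eta=\zeta/(1+s/(j\kappa))\in\K(v_1)$ and dividing by $s$, we get
$\ps{\ell_1}{\beta_j(w)}\leq\ps{\ell_1}{v_1}/(j\kappa)$. In the same way, the
function $v_2-s\beta_j(w)$ gives
$-\ps{\ell_2}{\beta_j(w)}\leq\ps{\ell_2}{v_2}/(j\kappa)$. Add the two
inequalities.
\end{proof}

\begin{Lemma}\label{l:res}
Assume {\rm(H1)--(H2)}. For every $g\in\Me$ there is a unique admissible $v=R(g)$
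such that $\ps{g-v}{\eta-v}\leq0$ for all $\eta\in\K(v)$. Moreover $R(v)=v$ for
admissible $v$, and
\begin{equation}\label{f:res}
\|(R(g_2)-R(g_1))^+\|_1\leq\|(g_2-g_1)^+\|.
\end{equation}
\end{Lemma}

\begin{proof}
For $z\in X$, let $P(z)$ be the unique minimizer of
$\frac12\|\eta\|_2^2-\ps{g}{\eta}$ in $\K(z)$. If $z_k\to z$, then
\eqref{f:resc} shows that every cluster point of $P(z_k)$ belongs to $\K(z)$. It
also shows that its energy does not exceed that of $\theta P(z)$, for any
$\theta<1$. Thus $P\colon X\to X$ is continuous, and Schauder's theorem gives a
fixed point $v$. This $v$ has the required property.

If $v_i$ corresponds to $g_i$, apply Lemma~\ref{l:kato} with $\ell_i=g_i-v_i$:
\[
\int_\Omega(v_2-v_1)\,\beta_j(v_2-v_1)\,dx\leq\|(g_2-g_1)^+\|+O(1/j).
\]
Letting $j\to\infty$ we obtain \eqref{f:res}, and hence uniqueness. The identity
$R(v)=v$ is immediate.
\end{proof}

Now let $G_N$, $N\in\N$, satisfy (H1) with the same $\kappa$ and $\Gamma$, and
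(H2) with moduli that may depend on $N$. Denote by $\K_N$ and $R_N$ the
corresponding objects, and let $u_0\in\K_N(u_0)$ for all $N$. With $t_k=kT/N$,
define
\[
u^0:=u_0,\qquad u^k:=R_N(u^{k-1}+F^k),\qquad F^k:=\int_{t_{k-1}}^{t_k}f(r)\,dr,
\]
and set $u_N(0)=u_0$, $u_N(t)=u^k$ for $t\in(t_{k-1},t_k]$.

We say that $\eta\in\Lipz$ is \emph{stable at $v$} if there is $\delta>0$ such
that, for all $N$,
\[
z\in\K_N(z),\quad \|z-v\|_\infty<\delta\quad\Longrightarrow\quad\eta\in\K_N(z).
\]

\begin{Proposition}\label{p:scheme}
Every subsequence of $(u_N)$ has a further subsequence converging uniformly in
$\Omega\times[0,T]$. Any limit $u$ satisfies \eqref{f:ac}, and is non-decreasing
in time if $f\geq0$. For a.e.\ $t$,
\begin{equation}\label{f:vi}
\ps{u'(t)-f(t)}{\eta-u(t)}\geq0
\end{equation}
for every $\eta$ which is a uniform limit of functions stable at $u(t)$. Limits
corresponding to two sets of data and to the same subsequence satisfy
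\eqref{f:contr}.
\end{Proposition}

\begin{proof}
Since $u^{k-1}=R_N(u^{k-1})$, estimate \eqref{f:res} gives
$\|u^k-u^{k-1}\|_1\leq\|F^k\|$, and $u^k\geq u^{k-1}$ if $f\geq0$. Compactness,
\eqref{f:ac} and monotonicity follow from \eqref{f:int} and the Arzel\`a--Ascoli
argument. Iterating \eqref{f:res} gives \eqref{f:contr}.

Let $\eta$ be stable at $u(t)$. If $h>0$ is small and $N$ is large along the
subsequence, then $\eta\in\K_N(u^k)$ whenever $t_k\in[t,t+h]$. For these $k$,
\[
\tfrac12\|u^k-\eta\|_2^2-\tfrac12\|u^{k-1}-\eta\|_2^2
\leq\ps{u^k-u^{k-1}}{u^k-\eta}\leq\ps{F^k}{u^k-\eta}.
\]
Summing and passing to the limit, we find
\[
\tfrac12\|u(t+h)-\eta\|_2^2-\tfrac12\|u(t)-\eta\|_2^2
\leq\int_t^{t+h}\ps{f(r)}{u(r)-\eta}\,dr.
\]
Suppose that $u'(t)$ exists, and that $t$ is a Lebesgue point of $\|f\|$ and of
$\ps{f}{\varphi}$ for all $\varphi$ in a countable dense subset of $C_0(\Omega)$.
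These conditions hold for a.e.\ $t$ and do not involve $\eta$. Dividing by $h$
and letting $h\to0$ gives \eqref{f:vi}, which is preserved under uniform limits
of $\eta$.
\end{proof}

\begin{Corollary}\label{c:osg}
Under {\rm(H1)--(H2)}, problem \eqref{f:Q} has a solution for every admissible
$u_0$ and every source $f$.
\end{Corollary}

\begin{proof}
Take $G_N=G$. By \eqref{f:resc}, uniform limits of admissible functions are
admissible, and $\theta\eta$ is stable at $v$ whenever $\eta\in\K(v)$ and
$0<\theta<1$.
\end{proof}

We turn to steep supports, and choose
\begin{equation}\label{f:GN}
G_N(x,s):=g_N(s-\psi(x)),\qquad g_N(r):=1+(\Gamma-1)\min\{1,(1-Nr)^+\}.
\end{equation}
The function $g_N$ is Lipschitz and non-increasing. It equals $\Gamma$ for
$r\leq0$ and $1$ for $r\geq1/N$. Every pile is admissible for every $G_N$. We
have to show that each element of $\Sa(v)$ is a limit of functions stable at $v$.
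The first lemma says that layers thicken downhill.

\begin{Lemma}\label{l:down}
Let $z\in\Lipz$, $w=z-\psi$, $c\geq0$, $b\in K^0$ and $\lambda<\Lambda$. Assume
that $\rho(Dz)\leq\lambda$ a.e.\ in $\{w>c\}$, and that
$\ps{D\psi}{b}\geq\Lambda$ a.e.\ in an open set $U\subseteq\Omega$. If
$x\in\overline{\{w>c\}}$ and the segment from $x$ to $x-\tau b$, $\tau>0$, lies in
$U$, then
\[
w(x-\tau b)\geq c+(\Lambda-\lambda)\tau.
\]
\end{Lemma}

\begin{proof}
By continuity we may assume $w(x)>c$. In the open set $V=U\cap\{w>c\}$ we have
$\ps{Dw}{b}\leq\lambda-\Lambda$ a.e. Hence $s\mapsto w(x-sb)$ increases at rate
at least $\Lambda-\lambda$ as long as $x-sb\in V$. In particular the segment
never leaves $V$.
\end{proof}

For a pile $v$, define the lower semicontinuous function
\[
m_v:=\mu\quad\text{in }\Omega\setminus\overline{O_v},\qquad
m_v:=1\quad\text{elsewhere in }\R^n.
\]
Note that $m_v=1$ on $\partial O_v$, even where the support is steep.

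\begin{Lemma}\label{l:dens}
Let $v$ be a pile. Every $\eta\in\Sa(v)$ is a uniform limit of functions
$\eta_j\in C_c^\infty(\Omega)$ such that $\rho(D\eta_j)<m_v$ at every point.
\end{Lemma}

\begin{proof}
\emph{Step 1: $m_v$ is an upper gradient of $\eta$ in $\R^n$.}
Let $\gamma$ be a Lipschitz curve. We have $(\eta\circ\gamma)'=0$ a.e.\ on
$\{\gamma\notin\Omega\}$. By the definition of $\Sa(v)$, it remains to show that
$(\eta\circ\gamma)'\leq\rho^0(\gamma')$ a.e.\ on
\[
E:=\{s;\ \gamma(s)\in\Omega\cap\overline{O_v},\ \mu(\gamma(s))>1\}.
\]
Let $s_0\in E$ be a density point of $E$ and a Lebesgue point of $\gamma'$, at
which $\eta\circ\gamma$ is differentiable. There are $b\in K^0$ and $\Lambda>1$
with $\ps{D\psi}{b}\geq\Lambda$ a.e.\ near $\gamma(s_0)$. Put $I=[s_0,s_0+h]$.
For small $h,\tau>0$, Lemma~\ref{l:down} with $z=v$, $c=0$, $\lambda=1$ gives
$\gamma(s)-\tau b\in O_v$ for all $s\in E\cap I$. Since $1$ is an upper gradient
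of $\eta$ in $O_v$,
\[
\eta(\gamma(s_0+h)-\tau b)-\eta(\gamma(s_0)-\tau b)
\leq\int_I\rho^0(\gamma')\,ds+C\,|I\setminus E|,
\]
with $C$ independent of $h$ and $\tau$. Let $\tau\to0$, divide by $h$, and let
$h\to0$.

\smallskip
\emph{Step 2: approximation.}
Choose Lipschitz functions $k_j\geq1$ increasing to $m_v$, and set
\[
\zeta_j(x):=\inf\Big\{\eta(\gamma(0))+\int_0^1k_j(\gamma)\rho^0(\gamma')\,ds;\
\gamma\text{ Lipschitz},\ \gamma(1)=x\Big\}.
\]
Then $\zeta_j\leq\zeta_{j+1}\leq\eta$ and $\rho(D\zeta_j)\leq k_j$ a.e. For fixed
$x$, almost minimizing curves $\gamma_j$ have bounded length. Parametrized with
constant speed, they converge uniformly along a subsequence to a curve $\gamma$
ending at $x$. By lower semicontinuity of weighted length,
\[
\lim_j\zeta_j(x)\geq\eta(\gamma(0))+\int_0^1k_i(\gamma)\rho^0(\gamma')\,ds
\qquad\forall i.
\]
Letting $i\to\infty$ and using Step~1, we get $\zeta_j(x)\to\eta(x)$. The
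functions $\zeta_j$ are equi-Lipschitz, so the convergence is uniform on
$\overline\Omega$.

Let $\delta_j\to0$ with $\delta_j>\max_{\overline\Omega}|\zeta_j-\eta|$. The
function $(\zeta_j-\delta_j)^+-(\zeta_j+\delta_j)^-$, restricted to $\Omega$, has
compact support, and its gradient still satisfies $\rho(\cdot)\leq k_j$. Multiply
it by $1-1/j$ and mollify at a sufficiently small scale. This gives $\eta_j$ with
$\rho(D\eta_j)<k_j\leq m_v$.
\end{proof}

\begin{Lemma}\label{l:stab}
Let $v$ be a pile, and let $\eta\in C_c^\infty(\Omega)$ satisfy
$\rho(D\eta)<m_v$ at every point. Then $\eta$ is stable at $v$ for the
constraints \eqref{f:GN}.
\end{Lemma}

\begin{proof}
Since $G_N\geq1$, only the compact set $Q=\{\rho(D\eta)\geq1\}$ matters. On $Q$
we have $m_v>1$, so $Q\subset\Omega\setminus\overline{O_v}$. For $x_0\in Q$, the
inequality $1\leq\rho(D\eta(x_0))<\mu(x_0)$ provides a ball
$U=B_{2r}(x_0)\subset\Omega\setminus\overline{O_v}$, a vector $b\in K^0$ and
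numbers $\lambda<\Lambda\leq\Gamma$ such that
\[
\rho(D\eta)\leq\lambda,\qquad \ps{D\psi}{b}\geq\Lambda\qquad\text{a.e.\ in }U.
\]
Fix $\tau>0$ with $\tau|b|<r$. Let $z\in\K_N(z)$ satisfy
$\|z-v\|_\infty<(\Lambda-\lambda)\tau$, and put $w=z-\psi$.

We claim that $g_N(w)\geq\lambda$ in $B_r(x_0)$. Otherwise there are
$x\in B_r(x_0)$ and $c<w(x)$ with $g_N(c)\leq\lambda$. Here $c>0$, because
$\lambda<\Gamma$. As $g_N$ is non-increasing, $\rho(Dz)\leq\lambda$ a.e.\ in
$\{w>c\}$. Lemma~\ref{l:down} gives $w(x-\tau b)\geq(\Lambda-\lambda)\tau$. This
is impossible, since $v=\psi$ in $U$.

Thus $\rho(D\eta)\leq G_N(x,z)$ in $B_r(x_0)$. Finitely many such balls cover
$Q$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exi}]
Apply Proposition~\ref{p:scheme} with the constraints \eqref{f:GN}, and let $u$
be a limit of $(u_N)$. Then $u(t)\geq u_0\geq\psi$. On a compact subset of
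$O_{u(t)}$ we have $u_N(t)>\psi+1/N$ for large $N$ along the subsequence, so
$\rho(Du_N(t))\leq1$ there. Hence $u(t)$ is a pile, and $u(t)\in\Sa(u(t))$ by
Lemma~\ref{l:pile}.

By Lemmas~\ref{l:dens} and~\ref{l:stab}, every $\eta\in\Sa(u(t))$ is a uniform
limit of functions stable at $u(t)$. Therefore \eqref{f:vi} shows that $u$ is a
solution.

Finally, fix a free ultrafilter on $\N$, and select for each $(u_0,f)$ the limit
of $(u_N)$ along it. Any two selected solutions are limits along a common
subsequence, so they satisfy \eqref{f:contr}.
\end{proof}

For supports with edges, $\Sa$ cannot be replaced by $\K$.

\begin{Proposition}\label{p:non}
Let $\rho$ be the Euclidean norm and $\Omega=(-3,3)^2$. Let $\psi\in\Lipz$ be
piecewise affine, with $\psi(x)=-2x_1+|x_2|$ in $(-2,2)^2$. Then problem
\eqref{f:Q}, \eqref{f:M} with $u_0=\psi$ and $f\equiv1$ has no solution, for any
$T>0$.
\end{Proposition}

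\begin{proof}
A solution consists of piles, and $\|u(t)-\psi\|_\infty<1$ for small $t$. Apply
Lemma~\ref{l:down} with $b=(-1,0)$, $c=0$, $\lambda=\tau=1$ and $\Lambda=2$. It
shows that $u(t)=\psi$ in $(-1,1)^2$ for small $t$, so $u'(t)=0$ there.

Let $\varphi=\frac15(\frac12-|x_1|-4|x_2|)^+$. A.e.\ in $\{\varphi>0\}$,
\[
|D\psi+D\varphi|^2\leq5-\tfrac45+\tfrac{17}{25}<5=|D\psi|^2.
\]
Hence $u(t)+\varphi\in\K(u(t))$, and \eqref{f:Q} gives the contradiction
$0\leq-\int\varphi\,dx$.
\end{proof}

\section{Uniqueness}\label{s:uni}

The two theorems of this section show where uniqueness holds and where it fails.

\begin{Theorem}\label{t:uni}
Let $\omega$ be a modulus.
\begin{itemize}
\item[(i)] Suppose $\int_0^1dr/\omega(r)=\infty$, and let $G$ satisfy
{\rm(H1)--(H2)}. Then any two solutions of \eqref{f:Q} satisfy \eqref{f:contr}.
In particular, there is exactly one solution for every admissible $u_0$ and every
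source $f$.
\item[(ii)] Suppose $\int_0^1dr/\omega(r)<\infty$. Then, for any $\Omega$, $K$
and $T$, there is $G$ satisfying {\rm(H1)}, with modulus $\omega$ in $s$, for
which \eqref{f:Q} with $u_0=d$ and $f=0$ has infinitely many solutions.
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{t:two}
Let $n=2$ and let $\rho$ be the Euclidean norm. There are a disc $\Omega$, a
support $\psi\in C_c^\infty(\Omega)$, a time $T>0$ and a non-negative
$f\in L^\infty(\Omega\times(0,T))$ such that Prigozhin's problem with $u_0=\psi$
has two different solutions.
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{t:uni}]
(i) Let $w=u_2-u_1$ and $B_j(r)=\int_0^r\beta_j$. Apply Lemma~\ref{l:kato} with
$\ell_i=f_i(t)-u_i'(t)$, together with \eqref{f:chain}. For a.e.\ $t$,
\[
\frac{d}{dt}\int_\Omega B_j(w)\,dx\leq\|(f_2-f_1)^+\|
+\frac Cj\sum_{i=1}^2\big(\|f_i\|+\|u_i'\|\big).
\]
Integrating in time and letting $j\to\infty$ gives \eqref{f:contr}. Existence is
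Corollary~\ref{c:osg}.

\smallskip
(ii) Let $G(x,s)=1-\min\{\omega(|s-d(x)|),1/2\}$. It has modulus $\omega$,
because $\omega$ is subadditive. Let $\zeta$ be the inverse of
$r\mapsto\int_0^r ds/\omega(s)$, extended by $0$ to negative arguments. Then
$\zeta\in C^1$, $\zeta'=\omega(\zeta)$, and $\zeta>0$ on $(0,\infty)$.

Put $r_\Omega=\max d$. For any $0<t_0<\min\{T,r_\Omega\}$ with
$\omega(\zeta(t_0))\leq1/2$, define
\[
u(t):=\phi_t(d),\qquad \phi_t(r):=r-\zeta(r-r_\Omega+\min\{t,t_0\}).
\]
Then $u(0)=d$, $\phi_t(0)=0$ and $G(x,u(t))=\phi_t'(d)$. Hence $u(t)$ is
admissible.

If $\eta\in\K(u(t))$, the continuous function $\phi_t'(d)$ is an upper gradient
of $\eta$. Given $x\in\Omega$, choose $y\in\partial\Omega$ with
$d(x)=\rho^0(x-y)$. Since $d(y+s(x-y))=s\,d(x)$ for $s\in[0,1]$, integration
along this segment gives $\eta(x)\leq\phi_t(d(x))$. Thus $\eta\leq u(t)$. As
$u'\leq0$, we conclude that $\ps{u'}{\eta-u}\geq0$. Different values of $t_0$
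give different solutions.
\end{proof}

The idea behind Theorem~\ref{t:two} is the following. Sand sliding down a bank
meets the border of a pile and runs along it, so that a diffuse source is
concentrated into a stream of zero width. The stream then reaches the vertex of a
conical pile, from which it can leave in two directions.

\begin{proof}[Proof of Theorem~\ref{t:two}]
\emph{Step 1: the support.}
Choose smooth functions of one variable as follows:
\begin{itemize}
\item $\nu$ is even, $0\leq\nu(s)\leq|s|$, $\nu(s)=0$ for $|s|\leq\frac1{20}$,
and $\nu(s)=|s|$ for $|s|\geq\frac1{10}$;
\item $\alpha\geq0$ is supported in $(-5,-2)$, and $\alpha=1$ on $[-4,-3]$;
\item $\chi$ is supported in $(-\frac1{20},\frac1{20})$, $s\chi(s)\geq0$, and
$\chi(s)=s$ for $|s|\leq\frac1{40}$.
\end{itemize}
Choose also a smooth non-increasing profile $p$ such that
\begin{gather*}
p'=-\sqrt2\ \text{ on }(-\infty,-1],\qquad p'\leq-\sqrt2\ \text{ on }[-1,0],\\
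p(s)=-3s\ \text{ on }[0,\tfrac14],\qquad p(s)<-s\ \text{ on }(0,1),\qquad p(1)=-1,\\
p'\leq-1\ \text{ on }[1,3],\qquad p'(3)=-1,\qquad p''>0\ \text{ on }[2,4].
\end{gather*}
Let $\sigma(x)=(x_1+\nu(x_2))/\sqrt2$ and $e^\pm=(1,\pm1)/\sqrt2$. Then
$\sigma(x)\leq|x|$, and $\sigma(x)=\ps{x}{e^\pm}$ where $\pm x_2\geq\frac1{10}$.
Take $\Omega=B_7(0)$ and any $\psi\in C_c^\infty(\Omega)$ with
\[
\psi(x)=p(\sigma(x))+\alpha(x_1)\chi(x_2)\qquad\text{in }B_6(0).
\]

\smallskip
\emph{Step 2: the time interval $[0,1]$.}
On $\partial B_1(0)$ we have $\psi\geq p(1)=-1$. Hence
\[
u^*:=\psi+\alpha(x_1)\chi(x_2)^-+\mathbf 1_{B_1(0)}\,(-|x|-\psi)^+
\]
is Lipschitz. Where the second term is positive, $u^*=p(x_1/\sqrt2)$ and
$p'=-\sqrt2$. Where the third is positive, $u^*=-|x|$. So $u^*$ is a pile.

Let $c=\max(u^*-\psi)$. For $0\leq t\leq1$ set
\[
u(t):=\max\{\psi,\,u^*-c(1-t)\},\qquad f:=\partial_tu.
\]
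These functions are piles, $0\leq f\leq c$, and \eqref{f:Q} holds because $u'=f$.
For $t>1$, let $f$ be a fixed bounded probability density with compact support in
$(-4,-\frac72)\times(0,\frac1{40})$.

\smallskip
\emph{Step 3: two continuations.}
Let $e$ be either $e^+$ or $e^-$, and let $W=B_{1/2}(3e)$. In $\overline W$ the
support is the convex function $p(\ps{x}{e})$. For $r\leq3$ close to $3$, put
\[
c_r(x):=p(r)-|x-re|,\qquad P_r:=\{x\in W;\ c_r(x)>\psi(x)\}.
\]
Since $p'(3)=-1$ and $p''>0$, we have $c_3<\psi$ in $\overline W\setminus\{3e\}$.
Hence there is $r_0\in(\frac52,3)$ such that $\overline{P_r}\subset W$ for
$r\in[r_0,3)$. For these $r$ the set $P_r$ is open and convex. It contains no
point $se$ with $s\leq r$, and $re\in\overline{P_r}$ because $p'(r)<-1$.

The inequality $p'<-1$ on $[r_0,3)$ also shows that $c_r$ increases strictly as
$r$ decreases. Thus $V(r)=\int_W(c_r-\psi)^+\,dx$ is continuous and strictly
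decreasing, with $V(3)=0$. Let $T=1+V(r_0)$. For $t\in[1,T]$ define $r(t)$ by
$V(r(t))=t-1$, and set
\[
u(t):=u^*+\mathbf 1_W\,(c_{r(t)}-\psi)^+.
\]
This is a non-decreasing curve of piles with $\|u(t)-u(s)\|_1=|t-s|$. Taking
backward difference quotients, we see that $u'(t)$ is a probability measure on
$\overline{P_{r(t)}}$ for a.e.\ $t>1$.

\smallskip
\emph{Step 4: the inequality.}
Fix such a time $t$ and $\eta\in\K(u(t))$. Write $u=u(t)$ and $r=r(t)$. We show
that $\eta-u$ does not decrease along the following path, which leads from any
point of $\spt f$ to any point of $\overline{P_r}$.

(a) Move in the direction $(1,-1)$ until the axis $x_2=0$ is reached. Here
$u=\psi$ and $D\psi=(-1,1)$. So $u$ decreases at rate $\sqrt2$, while
$|D\eta|\leq\sqrt2$.

(b) Move along the axis to the origin. In the strip
$(-5,0)\times(-\frac1{40},0)$ we have $u=p(x_1/\sqrt2)$. Where $\alpha>0$ there
is sand, and $M(x,u)=1=-\partial_1u$. Where $\alpha=0$ we also have $\alpha'=0$,
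so $M(x,u)=|p'|/\sqrt2=-\partial_1u$. Hence $\partial_1(\eta-u)\geq0$ a.e.\ in
the strip, and the monotonicity extends to the axis by continuity.

(c) Move from $0$ to $e$. For $0<s\leq\frac14$ we have
$s/2\leq\sigma(se)\leq s$, so $\psi(se)\leq-3s/2$. For $\frac14\leq s<1$ we have
$\psi(se)=p(s)<-s$. Thus the open segment lies in $O_u$, where $|D\eta|\leq1$,
and $u(se)=-s$ on it.

(d) Move from $e$ to $re$. Here $u(se)=p(s)$, and $\eta$ has the continuous upper
gradient $\mu$, with $\mu(se)=-p'(s)$.

(e) Move from $re$ to $x\in\overline{P_r}$. Since $P_r$ is convex and contained
in $O_u$, we have $\eta(x)\geq\eta(re)-|x-re|$, whereas $u(x)=u(re)-|x-re|$.

Since $f(t)$ and $u'(t)$ are probability measures, it follows that
\[
\ps{f(t)}{\eta-u}\leq(\eta-u)(re)\leq\ps{u'(t)}{\eta-u}.
\]
So $u$ is a solution. The choices $e=e^+$ and $e=e^-$ have the same data, and
give different piles for every $t>1$.
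\end{proof}

\section{Extensions and applications}\label{s:ext}

\subsection{Diffusion and convection}
The uniqueness theorem extends to equations with $p$-Laplace diffusion,
convection and reaction, like those in \cite{RS1,RS2}. Let $G=G(x,t,s)$ satisfy
(H1)--(H2) uniformly in $t$, and assume the following.
\begin{itemize}
\item[(H4)] $A(x,t,s,\xi)$ and $F(x,t,s)$ are Carath\'eodory functions. The field
$A$ is monotone in $\xi$. On bounded sets it is bounded and has modulus $C\omega$
in $s$. The function $F$ is uniformly Lipschitz in $s$, and
$F(\cdot,\cdot,0)\in L^1$.
\end{itemize}

\begin{Theorem}
For given $u_0$ there is at most one curve $u\colon[0,T]\to X$, absolutely
continuous in $L^1$, such that $u(0)=u_0$ and, for a.e.\ $t$, $u\in\K(u)$ and
\[
\ps{u'}{\eta-u}+\int_\Omega\ps{A(x,t,u,Du)}{D\eta-Du}\,dx
\geq\int_\Omega F(x,t,u)(\eta-u)\,dx\qquad\forall\eta\in\K(u).
\]
\end{Theorem}

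\begin{proof}
Let $u_1$, $u_2$ be two such curves, with corresponding $A_i$, $F_i$, and let
$w=u_2-u_1$. Apply Lemma~\ref{l:kato} to $\ell_i=F_i-u_i'+\dive A_i$. By (H4) and
\eqref{f:beta},
\[
\int_\Omega\ps{A_2-A_1}{Dw}\,\beta_j'(w)\,dx
\geq-C\int_\Omega\omega(|w|)\,\beta_j'(w)\,|Dw|\,dx\geq-\frac{C'}{j}.
\]
As in Theorem~\ref{t:uni}(i), we obtain
$\|w(t)^+\|_1\leq C\int_0^t\|w(r)^+\|_1\,dr$. Hence $w\leq0$, and $w=0$ by
symmetry.
\end{proof}

\subsection{The flux of sand}
Applied with $v=u(t)$ and $\ell=f(t)-u'(t)$, the next result turns the sandpile
problem into a Monge--Kantorovich system, in which $-q$ is the flux of sand. For
a vector measure $q$, we write $\rho^0(q)$ for the measure $\rho^0(dq/d|q|)\,|q|$.

\begin{Proposition}
Assume {\rm(H3)}. Let $v$ be a pile and $\ell\in\Me$. Then
$\ps{\ell}{\eta-v}\leq0$ for all $\eta\in\Sa(v)$ if and only if there is a finite
vector measure $q$ on $\Omega$ such that
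\begin{equation}\label{f:flux}
-\dive q=\ell,\qquad \int_\Omega m_v\,d\rho^0(q)=\ps{\ell}{v}.
\end{equation}
\end{Proposition}

\begin{proof}
If $-\dive q=\ell$, Lemma~\ref{l:dens} gives
\begin{equation}\label{f:weak}
\ps{\ell}{\eta}\leq\int_\Omega m_v\,d\rho^0(q)\qquad\forall\eta\in\Sa(v).
\end{equation}
This proves that \eqref{f:flux} is sufficient.

Conversely, let $E=\ps{\ell}{v}\geq0$, and consider the sublinear functional
$\pi(\Xi)=\sup\rho(\Xi)/m_v$ on $C_0(\Omega;\R^n)$. If
$\eta\in C_c^\infty(\Omega)$ and $\pi(D\eta)\leq1$, then $\eta\in\Sa(v)$. Hence
$\ps{\ell}{\eta}\leq E\,\pi(D\eta)$ for all $\eta\in C_c^\infty(\Omega)$. The
Hahn--Banach theorem gives $q$ with $-\dive q=\ell$ and
$\ps{q}{\Xi}\leq E\,\pi(\Xi)$ for all $\Xi$. As $m_v$ is lower semicontinuous,
this implies $\int m_v\,d\rho^0(q)\leq E$. The opposite inequality is
\eqref{f:weak} with $\eta=v$.
\end{proof}

For smooth $\rho$, $v$ and $q$, conditions \eqref{f:flux} say that
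$q=a\,D\rho(Dv)$ with $a\geq0$, and that $a=0$ where $\rho(Dv)<1$, as in
\eqref{f:MK}.

\subsection{Equilibria}
The set of piles is compact in $C_0(\Omega)$ and closed under maxima. Hence there
is a largest pile $d_\psi$, which reduces to $d$ when $\psi=0$. In spite of
Theorem~\ref{t:two}, it determines the final profile under the source, as on a
flat table \cite{CM,CCS}.

\begin{Proposition}
Assume {\rm(H3)}, and let $f\geq0$ be independent of time. Every solution of the
sandpile problem on $[0,\infty)$ increases to a pile $u_\infty$, and
$u_\infty=d_\psi$ on $\spt f$. If $f\geq c$ in $\Omega$ for a constant $c>0$, then
$u(t)=d_\psi$ after a finite time.
\end{Proposition}

\begin{proof}
For $s<t$, Lemma~\ref{l:pile} allows us to take $\eta=\max\{u(s),u(t)\}$ at time
$t$. By \eqref{f:chain}, $\|(u(s)-u(t))^+\|_2$ does not increase with $t$, so
$u(t)\geq u(s)$. By compactness, $u(t)$ converges uniformly to a pile $u_\infty$.

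Taking $\eta=d_\psi$, we get
\[
\frac{d}{dt}\,\frac12\|d_\psi-u\|_2^2\leq-\ps{f}{d_\psi-u}.
\]
Integration over $(0,\infty)$ shows that $\ps{f}{d_\psi-u_\infty}=0$, that is,
$u_\infty=d_\psi$ on $\spt f$. If $f\geq c$, then by \eqref{f:int} the function
$y=\|d_\psi-u\|_2^2$ satisfies $y'\leq-c'\,y^{(n+1)/(n+2)}$ with $c'>0$. Hence
$y$ vanishes in finite time.
\end{proof}

\end{document}
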